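\documentclass[11pt]{article}
\usepackage[textwidth=150mm,textheight=220mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\def\bbZ{\mathbb{Z}}
\def\bbR{\mathbb{R}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cP{\mathcal{P}}

\begin{document}
\title{Stein-Weiss Inequality and Radial Potentials on Mixed-Norm Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}.\,
We find all indices $0<p_i,q_i\le\infty$ and all power weights, radial or depending on disjoint groups of variables, for which the weighted Riesz potential maps $L^{\vec p}$ boundedly into $L^{\vec q}$. For radial weights we also determine the operator norm, up to constants, when the Riesz kernel is replaced by an arbitrary radially decreasing kernel. The theorem of Chen and Sun is the case of a power kernel without weights. At the endpoints where their inequality fails, we obtain the exact logarithmic rate of failure.

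\textbf{Keywords}.\,\,
Stein-Weiss inequality; Riesz potentials; mixed norms; power weights; radial kernels.

\section{Introduction and The Main Results}

The Hardy-Littlewood-Sobolev inequality identifies the Lebesgue spaces between which convolution with $|x|^{-\lambda}$ is bounded. Stein and Weiss \cite{SW} extended it to power weights.

\begin{Proposition}\label{prop:SW}
Suppose that $0<\lambda<n$, $1<p\le q<\infty$, $\alpha<n/p'$, $\beta<n/q$, $\alpha+\beta\ge0$ and $\lambda+\alpha+\beta=n/p'+n/q$. Then
\[
 \Big\|\int_{\bbR^n}\frac{f(y)\,dy}{|x|^{\beta}|x-y|^{\lambda}|y|^{\alpha}}\Big\|_{L^q}\lesssim\|f\|_{L^p}.
\]
\end{Proposition}

For its endpoint cases see \cite{DP,WSY} and \cite[Corollary 1.4]{ZYW}. For more general convolution kernels see O'Neil \cite{ON}, Kerman \cite{Ke} and Nursultanov and Tikhonov \cite{NT}.

We are concerned with the corresponding problems for mixed norms. Let $N=n_1+\ldots+n_m$. Write $x\in\bbR^N$ as $(x_1,\ldots,x_m)$ with $x_i\in\bbR^{n_i}$, and put $|x|=|x_1|+\ldots+|x_m|$. For $0<p_i\le\infty$, the space $L^{\vec p}$ is defined by
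\[
 \|f\|_{L^{\vec p}}=\Big\|\cdots\big\|\,\|f\|_{L^{p_1}_{x_1}}\big\|_{L^{p_2}_{x_2}}\cdots\Big\|_{L^{p_m}_{x_m}}.
\]

In 1961, Benedek and Panzone \cite{BP} treated the unweighted Riesz potential on these spaces for $1<p_i<q_i<\infty$. In 1974, Adams and Bagby \cite{AB} admitted many endpoint values of the indices and found cases of failure. In 2019, Chen and Sun \cite[Theorem 1.2]{CS} settled the unweighted problem. Their answer is a set of indices defined by a recursion with five cases, and their proof rests on real interpolation and vector-valued Calder\'on-Zygmund theory.

Less is known for weights and for other kernels. Kokilashvili \cite{Ko} proved two-weight mixed-norm estimates for anisotropic potentials, with a weight in each variable and indices between $1$ and $\infty$. D'Ancona and Luc\`a \cite{DL} extended Proposition~\ref{prop:SW} to radial-angular norms. Product kernels are studied by Wang \cite{Wa} with weights and by Sawyer and Shuang \cite{SS} with mixed norms. To our knowledge, for $m\ge2$ neither the admissible power weights nor the admissible radially decreasing kernels have been characterized over the whole range of indices. We characterize both.

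The statements require some notation. Let $\cP$ be a partition of $\{1,\ldots,m\}$ into nonempty blocks. For each block $S$, fix real numbers $\alpha_S,\beta_S$ and put $|x_S|=\sum_{i\in S}|x_i|$. Given a nonincreasing function $\phi:(0,\infty)\to[0,\infty)$, not identically zero, define
\[
 T_\phi f(x)=\int_{\bbR^N}\frac{\phi(|x-y|)\,f(y)}{\prod_{S\in\cP}|x_S|^{\beta_S}|y_S|^{\alpha_S}}\,dy .
\]
We write $I_\lambda^{\alpha,\beta}$ for $T_\phi$ when $\phi(t)=t^{-\lambda}$. A single block gives radial weights, and $m$ blocks give product weights. Weights such as $|x_1|^{-\beta}$, which involve only some of the variables, are included too.

Set $\gamma_S=\alpha_S+\beta_S$ and
\[
 \alpha_S^*=\sum_{i\in S}\frac{n_i}{p_i'},\qquad
 \beta_S^*=\sum_{i\in S}\frac{n_i}{q_i},\qquad
 \sigma_S=\sum_{i\in S}n_i\Big(\frac1{q_i}-\frac1{p_i}\Big)_+,
\]
and let $\lambda_0=\sum_{S}(\alpha_S^*+\beta_S^*-\gamma_S)$. Write $s\prec t$ if $s<t$ or $s=t=0$. We call the data \emph{admissible} if $p_i\ge1$ for all $i$ and
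\begin{equation}\label{eq:adm}
 \alpha_S\prec\alpha_S^*,\qquad \beta_S\prec\beta_S^*,\qquad \sigma_S\prec\gamma_S\qquad\text{for all } S\in\cP.
\end{equation}
Next, define three sets of indices,
\begin{align*}
 \cI&=\{i:\,p_i>1\}\cup\{\min S:\,\alpha_S<0<\gamma_S\},\\
 \cJ&=\{i:\,q_i<\infty\}\cup\{\min S:\,\beta_S<0<\gamma_S\},\\
 \Delta&=\{i:\,p_i=q_i\text{ and $i$ lies in a block $S$ with }\gamma_S=0\}.
\end{align*}
With the conventions $\max\emptyset=0$, $p_0=\infty$ and $q_0=1$, put
\begin{equation}\label{eq:r}
 a(E)=\max(\cI\setminus E),\quad b(E)=\max(\cJ\setminus E),\quad
 \frac1r=\max_{E\subset\Delta}\Big(\frac1{q_{b(E)}}-\frac1{p_{a(E)}}\Big)_+ .
\end{equation}

We have two main results. The first is the mixed-norm Stein-Weiss theorem.

\begin{Theorem}\label{thm:SW}
Let $\lambda>0$, let $0<p_i,q_i\le\infty$, and let $\cP$, $\alpha_S$, $\beta_S$ be arbitrary. Then $I_\lambda^{\alpha,\beta}$ is bounded from $L^{\vec p}$ to $L^{\vec q}$ if and only if the data are admissible, $\lambda=\lambda_0$, and
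\[
 p_{a(E)}\le q_{b(E)}\qquad\text{for every } E\subset\Delta .
\]
\end{Theorem}

The last condition says that $r=\infty$. The second result explains the other values of $r$.

\begin{Theorem}\label{thm:kernel}
Let $0<p_i,q_i\le\infty$. Suppose that $\cP$ consists of a single block, or that $q_i\ge1$ for all $i$. If the data are not admissible, then no $T_\phi$ is bounded from $L^{\vec p}$ to $L^{\vec q}$. If they are admissible and $\lambda_0>0$, then
\begin{equation}\label{eq:norm}
 \|T_\phi\|_{L^{\vec p}\to L^{\vec q}}\approx\big\|\{2^{k\lambda_0}\phi(2^k)\}_{k\in\bbZ}\big\|_{\ell^r},
\end{equation}
with constants independent of $\phi$.
\end{Theorem}

The only admissible data with $\lambda_0\le0$ are $\vec p=\vec1$, $\vec q=\vec\infty$ with no weights, and then the norm is $\phi(0+)$. The right side of (\ref{eq:norm}) is comparable to the quasi-norm of $\phi(|x|)$ in the Lorentz space $L^{N/\lambda_0,r}$. So (\ref{eq:norm}) is an inequality of Young-O'Neil type together with its converse.

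For radial weights, Theorem~\ref{thm:SW} takes the following form.

\begin{Corollary}\label{co:radial}
Let $\lambda>0$, $\alpha,\beta\in\bbR$ and $0<p_i,q_i\le\infty$. The inequality
\[
 \Big\|\int_{\bbR^N}\frac{f(y)\,dy}{|x|^{\beta}|x-y|^{\lambda}|y|^{\alpha}}\Big\|_{L^{\vec q}}\lesssim\|f\|_{L^{\vec p}}
\]
holds if and only if $p_i\ge1$ for all $i$,
\[
 \alpha<\sum_{i=1}^m\frac{n_i}{p_i'},\qquad \beta<\sum_{i=1}^m\frac{n_i}{q_i},\qquad
 \lambda+\alpha+\beta=\sum_{i=1}^m\Big(\frac{n_i}{p_i'}+\frac{n_i}{q_i}\Big),
\]
and one of the following is true.
\begin{enumerate}
\item[(i)] $\alpha+\beta>\sum_i n_i(1/q_i-1/p_i)_+$ and $p_*\le q_*$. Here $p_*$ is the last $p_i$ different from $1$, or $1$ if there is none, and $q_*$ is the last finite $q_i$, or $\infty$ if there is none.
\item[(ii)] $\alpha+\beta=0$ and $p_i\le q_i$ for all $i$. Moreover, after any set of indices with $p_i=q_i$ is deleted, there remain a last $p_a$ different from $1$ and a last finite $q_b$, and $p_a\le q_b$.
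\end{enumerate}
\end{Corollary}

For $\alpha=\beta=0$, this is the theorem of Chen and Sun, stated without recursion. Case (i) allows $q_i<p_i$ and even $q_i<1$, both of which are impossible without weights. For example, on $\bbR\times\bbR$ one may take $\vec p=(2,2)$, $\vec q=(1/2,2)$, $\alpha=0$, $\beta=2$ and $\lambda=3/2$. For $m=1$ the corollary agrees with \cite[Corollaries 1.3 and 1.4]{ZYW}. In particular it excludes the case $p=1$, $\alpha+\beta=0$, which is allowed in the statement of \cite[Theorem One]{SunW}.

Theorem~\ref{thm:kernel} also measures the failure of the inequality when $r<\infty$.

\begin{Corollary}\label{co:log}
In the situation of (\ref{eq:norm}), let $\phi(t)=\min\{1,t^{-\lambda_0}\}\chi_{(0,R]}(t)$ with $R\ge2$. Then $\|T_\phi\|_{L^{\vec p}\to L^{\vec q}}\approx(\log R)^{1/r}$.
\end{Corollary}

For instance, take $m=2$ and no weights. The growth is $(\log R)^{1/p_1'}$ if $1<p_1<q_1=\infty$ and $1<p_2=q_2<\infty$. It is $(\log R)^{1/q_1-1/p_2}$ if $1\le p_1<q_1<p_2<q_2=\infty$. These belong to the two types of failure found in \cite{AB}.

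Both theorems come from one estimate for sums over dyadic scales. Its main ingredients are a one-variable inequality of Jawerth-Franke type \cite{Fr,Ja} and a vector-valued inequality for averages modelled on Stein's inequality for conditional expectations \cite{St}. Embeddings between mixed-norm Triebel-Lizorkin spaces, a related subject, are studied in \cite{JS}. Our test functions develop the tests of \cite[Section 5]{CS}, which remove a variable with $p_i=q_i$ or concentrate in a variable with $p_i=1$. The main theorem of \cite{CS} is not used.

Sections 2 and 3 contain the two ingredients. Section 4 combines them for kernels of product type. The main results are proved in Section 5.

\textbf{Notations}.
We put $1/p'=1-1/p$ and $t_+=\max\{t,0\}$. All functions and coefficients are nonnegative, and $\|T\|\in[0,\infty]$ is the norm of a positive operator from $L^{\vec p}$ to $L^{\vec q}$. The constants implied by $\lesssim$ and $\approx$ depend only on the dimensions, the indices and the exponents of the weights. Sequence norms are taken in $k\in\bbZ$. We use freely the duality formula $\|f\|_{L^{\vec s}}=\sup\{\int fg:\,\|g\|_{L^{\vec s\,'}}\le1\}$, valid for $1\le s_i\le\infty$ \cite[\S2]{BP}.

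\section{Summation over Dyadic Scales}

On $\bbR^n$, define
\[
 A_kh(x)=2^{-kn}\int_{|x-y|\le2^k}h(y)\,dy.
\]
On a product of Euclidean spaces, $A_k$ denotes the composition of these operators in all the variables. For $1\le p,s\le\infty$ and a weight $v$ on $\bbR^n$, put
\begin{equation}\label{eq:U}
 U_kh=2^{kn(1/p-1/s)}A_k\big(v(2^{-k}\cdot)h\big).
\end{equation}
The dilation $h\mapsto2^{kn/p}h(2^k\cdot)$ shows that the norm of $U_k$ from $L^p$ to $L^s$ does not depend on $k$. We call the triple $(p,s,v)$ \emph{bounded} if this norm is finite. We call it \emph{summable} if the stronger inequality
\[
 \big\|\{\|U_kh\|_{L^s}\}\big\|_{\ell^p}\lesssim\|h\|_{L^p}
\]
holds. The weights we need are
\[
 \omega_{\kappa,\eta}(y)=[y]^{-\kappa}(1+|y|)^{-\eta},\qquad\text{where } [y]=\min\{1,|y|\}.
\]
Part (ii) below is a form of Jawerth's embedding \cite{Ja}. The use of rearrangements in its proof follows Vyb\'iral \cite{Vy}.

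\begin{Lemma}\label{Lm:one}
Let $1\le p,s\le\infty$.
\begin{enumerate}
\item[(i)] If $p\le s$ and $v\le1$, then $(p,s,v)$ is bounded.
\item[(ii)] If $1<p<s$, then $(p,s,1)$ is summable.
\item[(iii)] If $\kappa<n/p'$ and $\eta>n(1/s-1/p)_+$, then $(p,s,\omega_{\kappa,\eta})$ is summable.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is Young's inequality. For (ii) and (iii), it suffices to write $h\in L^p$ as $\sum_{j\in\bbZ}h_j$ in such a way that, for some $\varepsilon>0$,
\begin{equation}\label{eq:orth}
 \|U_kh_j\|_{L^s}\lesssim2^{-\varepsilon|k-j|}\xi_j,\qquad \|\xi\|_{\ell^p}\lesssim\|h\|_{L^p}.
\end{equation}

(ii)\, Let $h^*$ be the decreasing rearrangement of $h$. Let $h_j$ be the restriction of $h$ to $\{h^*(2^{(j+1)n})<h\le h^*(2^{jn})\}$, a set of measure at most $2^{(j+1)n}$. Put $\xi_j=2^{jn/p}h^*(2^{jn})$, so that $\|\xi\|_{\ell^p}\approx\|h\|_{L^p}$. For $\nu\in\{1,s\}$, Young's inequality gives
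\[
 \|U_kh_j\|_{L^s}\lesssim2^{kn(1/p-1/\nu)}\|h_j\|_{L^\nu}\lesssim2^{(k-j)n(1/p-1/\nu)}\xi_j .
\]
Taking $\nu=1$ for $k\ge j$ and $\nu=s$ for $k<j$, we get (\ref{eq:orth}).

(iii)\, Let $h_j$ be the restriction of $h$ to $\{2^{j-1}<|y|\le2^j\}$ and put $\xi_j=\|h_j\|_{L^p}$. By dilation we may assume that $k=0$. If $j\le0$, then H\"older's inequality gives
\[
 U_0h_j\lesssim2^{j(n/p'-\kappa)}\xi_j\,\chi_{\{|x|\le2\}}.
\]
If $j>0$, then $U_0h_j$ is supported in $\{|x|\le2^{j+1}\}$. By Young's inequality, followed by H\"older's inequality when $s<p$,
\[
 \|U_0h_j\|_{L^s}\lesssim2^{-j\eta}\,2^{jn(1/s-1/p)_+}\xi_j .
\]
So (\ref{eq:orth}) holds again.
\end{proof}

In several variables, one summable factor is enough, and the variables integrated before it do not affect the sequence exponent.

\begin{Lemma}\label{Lm:tensor}
For $1\le i\le\mu$, let $(p_i,s_i,v_i)$ be a bounded triple on $\bbR^{n_i}$ and let $U_{k,i}$ be the operator (\ref{eq:U}) acting in the $i$-th variable. Put $U_k=U_{k,1}\cdots U_{k,\mu}$. Suppose that $a=0$, or that $1\le a\le\mu$ and the $a$-th triple is summable. Then
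\[
 \big\|\{\|U_kf\|_{L^{\vec s}}\}\big\|_{\ell^P}\lesssim\|f\|_{L^{\vec p}},\qquad\text{where } P=\max_{a\le i\le\mu}p_i,\quad p_0=\infty .
\]
\end{Lemma}

\begin{proof}
Consider the following functions of the variables after the $i$-th:
\[
 F_i=\|f\|_{L^{(p_1,\ldots,p_i)}},\qquad F_{k,i}=\|U_{k,1}\cdots U_{k,i}f\|_{L^{(s_1,\ldots,s_i)}},
\]
with $F_0=F_{k,0}=f$. Minkowski's inequality gives
\begin{equation}\label{eq:rec}
 F_{k,i}\le\|U_{k,i}F_{k,i-1}\|_{L^{s_i}_{x_i}}\lesssim\|F_{k,i-1}\|_{L^{p_i}_{y_i}} .
\end{equation}
Hence $F_{k,i}\lesssim F_i$ for all $k$ and $i$, which settles the case $a=0$.

Let $a\ge1$. Since $F_{k,a}\lesssim\|U_{k,a}F_{a-1}\|_{L^{s_a}}$ and $P\ge p_a$, summability yields $\|\{F_{k,a}\}\|_{\ell^P}\lesssim F_a$. For $i>a$ we have $P\ge p_i$, so (\ref{eq:rec}) and Minkowski's inequality give
\[
 \|\{F_{k,i}\}\|_{\ell^P}\lesssim\big\|\,\|\{F_{k,i-1}\}\|_{\ell^P}\big\|_{L^{p_i}_{y_i}} .
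\]
By induction, $\|\{F_{k,\mu}\}\|_{\ell^P}\lesssim F_\mu$.
\end{proof}

\section{The Stein Inequality}

We quote Bagby's extension \cite{Ba} of the Fefferman-Stein inequality. Its continuous form is contained in \cite[Proposition 2.1]{CS}.

\begin{Proposition}\label{prop:Bagby}
If $1<p_j<\infty$ for all $j$, then the Hardy-Littlewood maximal operator in any one of the variables $y_i$ is bounded on $L^{\vec p}$.
\end{Proposition}

The next lemma deals with the variables in which the triples $(p_i,q_i,1)$ and $(q_i',p_i',1)$ give no summation over scales.

\begin{Lemma}\label{Lm:Stein}
Suppose that for each $i$, either $1<p_i=q_i<\infty$ or $(p_i,q_i)=(1,\infty)$. Put $L_k=2^{k\sum_in_i(1/p_i-1/q_i)}A_k$. Then for $1\le P\le\infty$,
\[
 \big\|\,\|\{L_kF_k\}\|_{\ell^P}\big\|_{L^{\vec q}}\lesssim\big\|\,\|\{F_k\}\|_{\ell^P}\big\|_{L^{\vec p}} .
\]
\end{Lemma}

\begin{proof}
Let $\mathcal LF=\sup_kL_kF$. In a variable with $(p_i,q_i)=(1,\infty)$, the kernel of $L_k$ is at most $1$. So $\mathcal LF$ is dominated by the function obtained by integrating $F$ over all such variables and then applying the maximal operators in the others. By Minkowski's inequality and Proposition~\ref{prop:Bagby}, $\mathcal L$ is bounded from $L^{\vec p}$ to $L^{\vec q}$. The pair $(\vec q\,',\vec p\,')$ satisfies the same hypothesis and defines the same operators. Hence $\mathcal L$ is also bounded from $L^{\vec q\,'}$ to $L^{\vec p\,'}$.

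Take functions $G_k$ and put $F=\|\{F_k\}\|_{\ell^P}$ and $G=\|\{G_k\}\|_{\ell^{P'}}$. For $1<P<\infty$,
\[
 F_k(y)G_k(x)\le F(y)G(x)\Big(\frac{F_k(y)^P}{F(y)^P}+\frac{G_k(x)^{P'}}{G(x)^{P'}}\Big),
\]
where $0/0=0$. Multiply by the kernel of $L_k$, which is symmetric, then integrate and sum over $k$. We obtain
\[
 \sum_k\int G_k\,L_kF_k\le\int F\,\mathcal LG+\int G\,\mathcal LF\lesssim\|F\|_{L^{\vec p}}\|G\|_{L^{\vec q\,'}} .
\]
For $P=1$ and $P=\infty$, the same bound follows from $G_k\le G$ and $F_k\le F$, respectively. Duality gives the assertion.
\end{proof}

\section{Operators with Product Kernels}

In this section $p_i\ge1$ and $q_i>0$. Each index $i$ carries two weights $u_i,v_i$ on $\bbR^{n_i}$, of one of the following types.
\begin{enumerate}
\item[(W1)] $p_i\le q_i$ and $u_i=v_i=1$. In this case we put $\kappa_i=\tau_i=0$.
\item[(W2)] $v_i=\omega_{\kappa_i,\varepsilon_i}$ and $u_i=\omega_{\tau_i,\eta_i}$, where
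\[
 \kappa_i\prec\frac{n_i}{p_i'},\qquad \tau_i\prec\frac{n_i}{q_i},\qquad \varepsilon_i>0,\qquad \eta_i>n_i\Big(\frac1{q_i}-\frac1{p_i}\Big)_+ .
\]
\end{enumerate}
With $u(x)=\prod_iu_i(x_i)$ and $v(y)=\prod_iv_i(y_i)$, define
\begin{equation}\label{eq:V}
 V_kf=2^{k\sum_in_i(1/p_i-1/q_i)}\,u(2^{-k}\cdot)\,A_k\big(v(2^{-k}\cdot)f\big).
\end{equation}
Let $\tilde a(E)$, $\tilde b(E)$ and $\tilde r$ be given by (\ref{eq:r}) for the sets
\begin{gather*}
 \tilde\cI=\{i:\,p_i>1\text{ or }\kappa_i<0\},\qquad
 \tilde\cJ=\{i:\,q_i<\infty\text{ or }\tau_i<0\},\\
 \tilde\Delta=\{i:\,i\text{ is of type (W1) and }p_i=q_i\}.
\end{gather*}

\begin{Theorem}\label{thm:product}
Suppose that $\tilde r=\infty$, or that $q_i\ge1$ for all $i$, or that $p_i>1$ for all $i\in\tilde\Delta$. Then $\|\sum_kc_kV_k\|\lesssim\|c\|_{\ell^{\tilde r}}$.
\end{Theorem}

\begin{proof}
Call an index $i$ \emph{passive} if $i\in\tilde\Delta$ and $1<p_i<\infty$, or if $i\notin\tilde\cI\cup\tilde\cJ$. In the latter case $(p_i,q_i)=(1,\infty)$ and $u_i,v_i\le1$. Let $\mu$ be the largest index that is not passive, and let $\mu=0$ if there is none. Put $a=\tilde a(\tilde\Delta)$ and $b=\tilde b(\tilde\Delta)$. Then $a,b\le\mu$, and we define
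\[
 P=\max_{a\le i\le\mu}p_i,\qquad Q=\min_{b\le i\le\mu}q_i .
\]
The proof has three steps.

(S1)\, We show that
\begin{equation}\label{eq:PQ}
 \frac1Q-\frac1P\le\frac1{\tilde r}.
\end{equation}

If $\mu=0$, take $E=\tilde\Delta$ in (\ref{eq:r}). Now let $\mu\ge1$. Every index greater than $a$ and outside $\tilde\cI\cap\tilde\Delta$ has $p_i=1$. So $P=p_{i_0}$, where either $i_0=a$, or $a<i_0\le\mu$ and $i_0\in\tilde\cI\cap\tilde\Delta$. Likewise $Q=q_{j_0}$, where either $j_0=b$, or $b<j_0\le\mu$ and $j_0\in\tilde\cJ\cap\tilde\Delta$. As $\mu$ is not passive, one of three cases occurs.

(A1)\, Either $\mu=b$, or $\mu\in\tilde\Delta$ and $p_\mu=q_\mu=Q=1$. Then $Q=q_\mu$. Moreover, $\mu\in\tilde\cI$ only if $\mu=a=i_0$. Hence $E=\tilde\Delta\setminus\{i_0,\mu\}$ gives $\tilde a(E)=i_0$ and $\tilde b(E)=\mu$, and (\ref{eq:PQ}) follows.

(A2)\, Either $\mu=a$, or $\mu\in\tilde\Delta$ and $p_\mu=q_\mu=\infty$. Then $P=p_\mu$, and $\mu\in\tilde\cJ$ only if $\mu=b=j_0$. Hence $E=\tilde\Delta\setminus\{j_0,\mu\}$ gives $\tilde a(E)=\mu$ and $\tilde b(E)=j_0$, and (\ref{eq:PQ}) follows.

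(A3)\, $\mu\in\tilde\Delta$, $p_\mu=q_\mu=1$ and $Q<1$. Indices in $\tilde\Delta$ have $q_i\ge1$, so $j_0=b$ and $q_b<1\le p_a$. Thus $\tilde r<\infty$, and all three alternatives in the hypothesis fail. This case is therefore excluded.

(S2)\, In this step, all functions, norms and operators refer to the first $\mu$ variables only. In particular, $V_k'$ denotes the operator (\ref{eq:V}) formed with these variables.

If $i$ is of type (W1) and $p_i<q_i$, choose $s_i$ with $p_i<s_i<q_i$. Otherwise put $s_i=p_i$. Let $U_k$ be the operator of Lemma~\ref{Lm:tensor} for the triples $(p_i,s_i,v_i)$. We claim that
\begin{align}
 \big\|\{\|U_kf\|_{L^{\vec s}}\}\big\|_{\ell^P}&\lesssim\|f\|_{L^{\vec p}},\label{eq:col}\\
 \Big\|\sum_kV_k'f_k\Big\|_{L^{\vec q}}&\lesssim\big\|\{\|U_{k+1}f_k\|_{L^{\vec s}}\}\big\|_{\ell^Q}.\label{eq:row}
\end{align}
For $\mu=0$ the operators are identities, $P=\infty$ and $Q=1$, so both claims are trivial. Let $\mu\ge1$.

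By Lemma~\ref{Lm:one}(ii) and (iii), the triple $(p_i,s_i,v_i)$ is summable for $i\in\tilde\cI\setminus\tilde\Delta$. For the other indices, $v_i\le1$ and $p_i\le s_i$, so the triple is bounded. Lemma~\ref{Lm:tensor} now gives (\ref{eq:col}).

Since some $q_i$ may be less than $1$, we prove (\ref{eq:row}) by passing to a power, as is customary for Triebel-Lizorkin spaces. Let $t=\min\{1,q_1,\ldots,q_\mu\}$, and let $W_k$ be the operator of Lemma~\ref{Lm:tensor} for the triples
\[
 \big((q_i/t)',\,(s_i/t)',\,u_i^t\big).
\]
For $i\in\tilde\cJ\setminus\tilde\Delta$, this triple is summable. Indeed, for type (W1) we have $1<(q_i/t)'<(s_i/t)'$. For type (W2) we have $u_i^t=\omega_{t\tau_i,t\eta_i}$ with
\[
 t\tau_i<\frac{n_i}{q_i/t},\qquad t\eta_i>n_i\Big(\frac1{(s_i/t)'}-\frac1{(q_i/t)'}\Big)_+ .
\]
For the other indices, $u_i\le1$ and $s_i\le q_i$, so the triple is bounded. If $b=0$, then all $q_i\ge1$, and so $t=Q=1$. Hence in every case Lemma~\ref{Lm:tensor} gives
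\begin{equation}\label{eq:W}
 \big\|\{\|W_kg\|_{L^{(\vec s/t)'}}\}\big\|_{\ell^{(Q/t)'}}\lesssim\|g\|_{L^{(\vec q/t)'}} .
\end{equation}

If $|x_i-z_i|\le2^k$ for all $i$, then $A_kh(x)\lesssim A_{k+1}h(z)$. Raising to the power $t$ and averaging in $z$, we get $(A_kh)^t\lesssim A_k((A_{k+1}h)^t)$. Since $v(2^{-k}\cdot)\approx v(2^{-k-1}\cdot)$, it follows that
\[
 (V_k'f_k)^t\lesssim2^{k\sum_{i\le\mu}n_i(t/s_i-t/q_i)}\,u(2^{-k}\cdot)^t\,A_k\big((U_{k+1}f_k)^t\big)=W_k^*\big((U_{k+1}f_k)^t\big),
\]
where $W_k^*$ is the adjoint of $W_k$. Let $g$ range over the unit ball of $L^{(\vec q/t)'}$. As $t\le1$,
\begin{align*}
 \Big\|\sum_kV_k'f_k\Big\|_{L^{\vec q}}^t
 &\le\Big\|\sum_k(V_k'f_k)^t\Big\|_{L^{\vec q/t}}
 \lesssim\sup_g\sum_k\int(U_{k+1}f_k)^t\,W_kg\\
 &\le\sup_g\sum_k\|U_{k+1}f_k\|_{L^{\vec s}}^t\,\|W_kg\|_{L^{(\vec s/t)'}} .
\end{align*}
H\"older's inequality in $k$ and (\ref{eq:W}) yield (\ref{eq:row}).

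(S3)\, We now add the last $m-\mu$ variables, denoted collectively by $z$. They are all passive. So $V_k\le V_k'L_k$, where $L_k$ is the operator of Lemma~\ref{Lm:Stein} in $z$, or the identity if $\mu=m$.

Put $F_k(z)=\|U_{k+1}f(\cdot,z)\|_{L^{\vec s}}$. For fixed $z$, apply (\ref{eq:row}) to $f_k=c_k(L_kf)(\cdot,z)$. By Minkowski's inequality, $\|U_{k+1}f_k\|_{L^{\vec s}}\le c_kL_kF_k(z)$. Using (\ref{eq:PQ}) and H\"older's inequality, we get
\[
 \Big\|\sum_kc_kV_kf(\cdot,z)\Big\|_{L^{(q_1,\ldots,q_\mu)}}
 \lesssim\|\{c_kL_kF_k(z)\}\|_{\ell^Q}
 \le\|c\|_{\ell^{\tilde r}}\|\{L_kF_k(z)\}\|_{\ell^P}.
\]
Take the $L^{(q_{\mu+1},\ldots,q_m)}$ norm in $z$. Since $P\ge1$, Lemma~\ref{Lm:Stein} and then (\ref{eq:col}) bound the result by a multiple of $\|c\|_{\ell^{\tilde r}}\|f\|_{L^{\vec p}}$.
\end{proof}

\section{Proof of The Main Results}

We return to the setting of Section 1. For $k\in\bbZ$, define
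\[
 T_kf(x)=2^{-k\lambda_0}\int_{\max_i|x_i-y_i|\le2^k}\frac{f(y)\,dy}{\prod_{S\in\cP}|x_S|^{\beta_S}|y_S|^{\alpha_S}} .
\]
By dilation, $\|T_k\|=\|T_0\|>0$ for all $k$. The main results are deduced from the following discrete statement.

\begin{Theorem}\label{thm:dyadic}
Let $0<p_i,q_i\le\infty$.
\begin{enumerate}
\item[(i)] If $\|T_0\|<\infty$, then the data are admissible.
\item[(ii)] If the data are admissible, then $\|\sum_kc_kT_k\|\gtrsim\|c\|_{\ell^r}$.
\item[(iii)] If the data are admissible, then $\|\sum_kc_kT_k\|\lesssim\|c\|_{\ell^r}$, provided that $r=\infty$, or $q_i\ge1$ for all $i$, or $p_i>1$ for all $i\in\Delta$.
\end{enumerate}
\end{Theorem}

In any of the spaces $\bbR^{n_i}$, let $B(\rho)$ be the closed ball of radius $\rho$ about the origin, and let $D_k=B(2^{k-1})\setminus B(2^{k-2})$. The norms of our test functions are computed by the following lemma.

\begin{Lemma}\label{Lm:test}
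Let $0<s_i\le\infty$ and $0\le j\le m$. For $k$ in a finite set, let $h_k(x)=\prod_ih_{k,i}(x_i)$ with $\|h_{k,i}\|_{L^{s_i}}=1$. Suppose that $h_{k,i}$ is independent of $k$ for $i>j$.

If $j\ge1$ and the functions $h_{k,j}$ are disjointly supported, then $\sum_k\xi_kh_k=\max_k\xi_kh_k$, and this function has $L^{\vec s}$ norm $\|\xi\|_{\ell^{s_j}}$. If $j=0$, then the sum has norm $\|\xi\|_{\ell^1}$ and the maximum has norm $\|\xi\|_{\ell^\infty}$.
\end{Lemma}

\begin{proof}
The case $j=0$ is clear. If $j\ge1$, at most one term is nonzero for each $x_j$. So the norm in the first $j-1$ variables equals $\sum_k\xi_kh_{k,j}(x_j)$ times a fixed normalized function of the last $m-j$ variables. It remains to take the norm in $x_j,\ldots,x_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dyadic}: The Necessity}

We prove (i) in steps (S1)--(S3), and (ii) in step (S4).

The kernel of $T_0$ is a product over the blocks. The mixed norm of a product of functions of disjoint groups of variables is the product of their mixed norms. Testing on such products, we see that the factor of $T_0$ belonging to each block is bounded. In (S1)--(S3) we may therefore assume that there is only one block, and we drop the subscript $S$.

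(S1)\, We prove that $p_i\ge1$ and $\gamma\ge0$.

Fix $i$, a point $e$ with $|e|\ge m$, and $0<\rho\le1/2$. Let $f$ be the characteristic function of the set where $|y_i-e_i|\le\rho$ and $|y_j-e_j|\le1/2$ for $j\ne i$. Then $T_0f(x)\gtrsim|e|^{-\gamma}\rho^{n_i}$ whenever $\max_j|x_j-e_j|\le1/2$. Hence
\[
 |e|^{-\gamma}\rho^{n_i}\lesssim\|T_0\|\,\rho^{n_i/p_i}.
\]
Letting $\rho\to0$ gives $p_i\ge1$, and letting $|e|\to\infty$ gives $\gamma\ge0$.

(S2)\, We prove that $\alpha\prec\alpha^*$ and $\beta\prec\beta^*$.

Let $\Omega=\{\max_i|x_i|\le1/2\}$. If $f$ is supported in $\Omega$, then $T_0f(x)=|x|^{-\beta}\int|y|^{-\alpha}f(y)\,dy$ on $\Omega$. It follows that $|x|^{-\beta}\chi_\Omega\in L^{\vec q}$ and, by duality, that $|y|^{-\alpha}\chi_\Omega\in L^{\vec p\,'}$.

If $\vec q=\vec\infty$, this gives $\beta\le0=\beta^*$, as required. Otherwise let $j$ be the last index with $q_j<\infty$, and assume that $\beta\ge\beta^*$. For $-K\le k\le-1$, form the product set whose $i$-th factor is $D_k$ if $q_i<\infty$ and $B(2^{-K-2})$ if $q_i=\infty$. Let $h_k$ be its characteristic function, normalized in $L^{\vec q}$. These sets are disjoint and lie in $\Omega$, and on the $k$-th set $h_k\approx2^{-k\beta^*}\lesssim|x|^{-\beta}$. By Lemma~\ref{Lm:test},
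\[
 \big\||x|^{-\beta}\chi_\Omega\big\|_{L^{\vec q}}\gtrsim K^{1/q_j}
\]
for every $K$, which is impossible. The same argument with $\vec p\,'$ in place of $\vec q$ gives $\alpha\prec\alpha^*$.

(S3)\, We prove that $\sigma\prec\gamma$.

Let $J=\{i:\,q_i<p_i\}$. If $J$ is empty, then $\sigma=0$ and (S1) applies. Otherwise, for $k\ge3$ let $G_k$ be the product set whose $i$-th factor is $D_k$ for $i\in J$ and $B(1)$ for $i\notin J$. On $G_k$ we have $|x|\approx2^k$, and so $T_0\chi_{G_k}\gtrsim2^{-k\gamma}\chi_{G_k}$. Let $f_k$ and $h_k$ be $\chi_{G_k}$ normalized in $L^{\vec p}$ and $L^{\vec q}$, respectively. Then
\[
 T_0f_k\gtrsim2^{k(\sigma-\gamma)}h_k.
\]
If $\gamma\le\sigma$, we sum over $K$ values of $k$ and apply Lemma~\ref{Lm:test} with $j=\max J$. This gives $K^{1/q_j}\lesssim\|T_0\|K^{1/p_j}$ for every $K$, contrary to $q_j<p_j$.

(S4)\, We prove (ii), for an arbitrary partition.

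Fix $E\subset\Delta$ and a finite set $\Lambda\subset\bbZ$. Put $\rho=2^{\min\Lambda-2}$ and $R=2^{\max\Lambda}$. For $k\in\Lambda$, define subsets of $\bbR^{n_i}$ by
\[
 G_{k,i}=\begin{cases}B(2R),&i\in E,\\ D_k,&i\in\cI\setminus E,\\ B(\rho),&\text{otherwise},\end{cases}
 \qquad
 H_{k,i}=\begin{cases}B(R),&i\in E,\\ D_k,&i\in\cJ\setminus E,\\ B(\rho),&\text{otherwise}.\end{cases}
\]
Choose $e\in\bbR^N$ with $e_S=0$ if $\gamma_S>0$ and $|e_S|=4mR$ if $\gamma_S=0$. Let $G_k=e+\prod_iG_{k,i}$ and $H_k=e+\prod_iH_{k,i}$. Let $f_k$ be $\chi_{G_k}$ normalized in $L^{\vec p}$, and let $h_k$ be $\chi_{H_k}$ normalized in $L^{\vec q}$.

For $x\in H_k$, $y\in G_k$ and every block $S$, we claim that
\begin{equation}\label{eq:wlow}
 |x_S|^{-\beta_S}|y_S|^{-\alpha_S}\gtrsim2^{-k\gamma_S}.
\end{equation}
If $\gamma_S=0$, this holds because $|x_S|\approx|e_S|\approx|y_S|$. If $\gamma_S>0$, then $S$ does not meet $E$, so $|y_S|\le m2^k$. If in addition $\alpha_S<0$, then $\min S\in\cI$, so $|y_S|\ge2^{k-2}$. For either sign of $\alpha_S$ we get $|y_S|^{-\alpha_S}\gtrsim2^{-k\alpha_S}$. The factor $|x_S|^{-\beta_S}$ is treated in the same way, and (\ref{eq:wlow}) follows.

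Consequently, for $x\in H_k$,
\[
 T_kf_k(x)\gtrsim\prod_{i=1}^m2^{-k(n_i/p_i'+n_i/q_i)}\,\frac{|G_{k,i}\cap(x_i-e_i+B(2^k))|}{|G_{k,i}|^{1/p_i}} .
\]
For $i\in E$ we have $p_i=q_i$, and the ball lies in $G_{k,i}$. So the $i$-th factor is comparable to $R^{-n_i/q_i}\approx|H_{k,i}|^{-1/q_i}$. For $i\notin E$, the ball contains $G_{k,i}$. Since $p_i=1$ outside $\cI$ and $q_i=\infty$ outside $\cJ$, we have
\[
 |G_{k,i}|^{1/p_i'}\approx2^{kn_i/p_i'},\qquad |H_{k,i}|^{-1/q_i}\approx2^{-kn_i/q_i}.
\]
So the $i$-th factor is again comparable to $|H_{k,i}|^{-1/q_i}$. Thus $T_kf_k\gtrsim h_k$, with a constant independent of $k$ and $\Lambda$.

Let $f=\max_{k\in\Lambda}\xi_kf_k$. Then $\sum_kc_kT_kf\gtrsim\sum_{k\in\Lambda}c_k\xi_kh_k$. We apply Lemma~\ref{Lm:test} to $\{f_k\}$ with $j=a(E)$ and to $\{h_k\}$ with $j=b(E)$. Recalling that $p_0=\infty$ and $q_0=1$, we obtain
\[
 \|\{c_k\xi_k\}\|_{\ell^{q_{b(E)}}(\Lambda)}\lesssim\Big\|\sum_kc_kT_k\Big\|\cdot\|\xi\|_{\ell^{p_{a(E)}}(\Lambda)} .
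\]
The norm of multiplication by $c$ from $\ell^p$ to $\ell^q$ is $\|c\|_{\ell^\nu}$, where $1/\nu=(1/q-1/p)_+$. Taking the supremum over $\xi$, $\Lambda$ and $E$ proves (ii).
\qed

\subsection{Proof of Theorem~\ref{thm:dyadic}: The Sufficiency}

We dominate $T_k$ by finitely many operators of the form (\ref{eq:V}). The kernels of $T_k$ and $V_k$ arise from those of $T_0$ and $V_0$ by the same dilation, so it is enough to consider $k=0$.

Let $\max_i|x_i-y_i|\le1$ and fix a block $S$. Then $1+|x_S|\approx1+|y_S|$, and hence
\begin{equation}\label{eq:block}
 |x_S|^{-\beta_S}|y_S|^{-\alpha_S}\approx[x_S]^{-\beta_S}[y_S]^{-\alpha_S}(1+|x_S|)^{-\gamma_S}.
\end{equation}
There are two cases.

(B1)\, $\gamma_S>0$. Then $\gamma_S>\sigma_S$. So we can choose $\varepsilon_i>0$ and $\eta_i>n_i(1/q_i-1/p_i)_+$ with $\sum_{i\in S}(\varepsilon_i+\eta_i)=\gamma_S$. This gives
\[
 (1+|x_S|)^{-\gamma_S}\lesssim\prod_{i\in S}(1+|x_i|)^{-\eta_i}(1+|y_i|)^{-\varepsilon_i}.
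\]
If $\alpha_S>0$, put $\kappa_i=(\alpha_S/\alpha_S^*)\,n_i/p_i'$. If $\alpha_S=0$, put $\kappa_i=0$. In both cases $0\le\kappa_i\prec n_i/p_i'$ and $[y_S]^{-\alpha_S}\le\prod_{i\in S}[y_i]^{-\kappa_i}$. If $\alpha_S<0$, we use instead
\[
 [y_S]^{-\alpha_S}\lesssim\sum_{j\in S}[y_j]^{-\alpha_S},
\]
and in the $j$-th term we take $\kappa_j=\alpha_S$ and $\kappa_i=0$ for $i\ne j$. The factor $[x_S]^{-\beta_S}$ is treated in the same way and produces the exponents $\tau_i$. Thus (\ref{eq:block}) is dominated by a finite sum of products $\prod_{i\in S}u_i(x_i)v_i(y_i)$ in which all indices are of type (W2).

(B2)\, $\gamma_S=0$. Then $\sigma_S=0$, that is, $p_i\le q_i$ for all $i\in S$. Where $|x_S|\ge m+1$, we have $|y_S|\ge1$, and (\ref{eq:block}) is comparable to $1$. This is a product in which all indices are of type (W1). Where $|x_S|<m+1$, we may multiply the right side of (\ref{eq:block}) by $(1+|x_S|)^{-1}$ at the cost of a constant. We then argue as in (B1), with $1$ in place of $\gamma_S$.

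Multiplying over the blocks, we see that $\sum_kc_kT_k$ is dominated by a finite sum of operators $\sum_kc_kV_k$ as in Section 4. Fix one of them. By construction $\tilde\Delta\subset\Delta$. Moreover, $\tilde\cI$ contains all $i$ with $p_i>1$, and $\tilde\cI\setminus\tilde\Delta$ contains an index of each block with $\alpha_S<0<\gamma_S$.

Let $E\subset\tilde\Delta$. The preceding remarks show that $\tilde a(E)\ge a(E)$. If the inequality is strict, then $\tilde a(E)\notin\cI$, and so $p_{\tilde a(E)}=1$. In either case $p_{\tilde a(E)}\le p_{a(E)}$. Symmetrically, $q_{\tilde b(E)}\ge q_{b(E)}$. Therefore $\tilde r\ge r$.

The hypothesis of (iii) now implies that of Theorem~\ref{thm:product}, and we conclude that $\|\sum_kc_kV_k\|\lesssim\|c\|_{\ell^{\tilde r}}\le\|c\|_{\ell^r}$. This proves (iii).
\qed

\subsection{Proof of Theorems~\ref{thm:SW} and \ref{thm:kernel}}

Put $c_k=2^{k\lambda_0}\phi(2^k)$ and $d_k=2^{k\lambda_0}(\phi(2^k)-\phi(2^{k+1}))$. Since $\phi$ is nonincreasing and $\max_i|x_i|\le|x|\le2^m\max_i|x_i|$, a comparison of kernels gives
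\begin{equation}\label{eq:compare}
 c_{j+m}T_j\lesssim T_\phi\quad(j\in\bbZ),\qquad
 \sum_kd_{k+m}T_k\lesssim T_\phi\lesssim\sum_kc_{k-1}T_k .
\end{equation}

Suppose that $\|T_\phi\|<\infty$. Some $c_j$ is positive, so $\|T_0\|<\infty$ by the first inequality, and the data are admissible. The same inequality shows that $c\in\ell^\infty$. If $\lambda_0>0$, it follows that $\phi(t)\to0$ as $t\to\infty$. Hence $c_k=\sum_{j\ge0}2^{-j\lambda_0}d_{k+j}$, and so $\|c\|_{\ell^r}\lesssim\|d\|_{\ell^r}$ for every $0<r\le\infty$. By (\ref{eq:compare}) and Theorem~\ref{thm:dyadic}(ii),
\begin{equation}\label{eq:lower}
 \|c\|_{\ell^r}\lesssim\|T_\phi\| .
\end{equation}
Conversely, under the hypotheses of Theorem~\ref{thm:dyadic}(iii), the last inequality in (\ref{eq:compare}) gives
\begin{equation}\label{eq:upper}
 \|T_\phi\|\lesssim\|c\|_{\ell^r}.
\end{equation}

For $\phi(t)=t^{-\lambda}$ we have $c_k=2^{k(\lambda_0-\lambda)}$. So boundedness forces $\lambda=\lambda_0$, and then (\ref{eq:lower}) forces $r=\infty$. These conditions and admissibility are sufficient by (\ref{eq:upper}). This proves Theorem~\ref{thm:SW}.

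For Theorem~\ref{thm:kernel}, it remains to check the proviso in Theorem~\ref{thm:dyadic}(iii) when there is a single block $S$ and some $q_i<1$. In this case $\gamma_S>\sigma_S>0$. So $\Delta$ is empty and the proviso holds.
\qed

\subsection{Proof of Corollaries~\ref{co:radial} and \ref{co:log}}

For Corollary~\ref{co:radial}, we apply Theorem~\ref{thm:SW} with one block. By (\ref{eq:adm}), either $\gamma=\sigma=0$ or $\gamma>\sigma$.

Let $\gamma=\sigma=0$. Then $p_i\le q_i$ for all $i$, and $\cI=\{i:\,p_i>1\}$, $\cJ=\{i:\,q_i<\infty\}$. The inequality $p_{a(E)}\le q_{b(E)}$ fails whenever $a(E)=0$ or $b(E)=0$. So $r=\infty$ is the condition in (ii). It implies $\alpha^*,\beta^*>0$, and hence $\prec$ means $<$ in the conditions on $\alpha$ and $\beta$.

Let $\gamma>\sigma$. Then $\Delta$ is empty. If $\alpha=\alpha^*=0$, then $\cI$ is empty and $0<\beta<\beta^*$. Thus $p_{a(\emptyset)}=\infty>q_{b(\emptyset)}$, and the operator is unbounded. If $\beta=\beta^*=0$, then likewise $q_{b(\emptyset)}=1<p_{a(\emptyset)}$. In the remaining case, $\alpha<\alpha^*$ and $\beta<\beta^*$. If $\vec p=\vec1$, then $\alpha<0$ and $\cI=\{1\}$. If $\vec q=\vec\infty$, then $\beta<0$ and $\cJ=\{1\}$. So we always have $p_{a(\emptyset)}=p_*$ and $q_{b(\emptyset)}=q_*$, which gives (i).

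In Corollary~\ref{co:log}, $2^{k\lambda_0}\phi(2^k)$ equals $2^{k\lambda_0}$ for $k<0$, equals $1$ for $0\le k\le\log_2R$, and vanishes for larger $k$. The assertion follows from (\ref{eq:norm}).
\qed

\medskip
\textbf{Remark}.\,\,
The proof gives the lower bound in (\ref{eq:norm}) for every partition. It gives the upper bound except when $r<\infty$, some $q_i<1$, and some $j\in\Delta$ has $p_j=q_j=1$. This situation requires at least two blocks and does not affect Theorem~\ref{thm:SW}. We do not know whether the upper bound is true there.

\end{document}
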